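\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\def\bfx{{\mathbf x}}
\def\bfz{{\mathbf z}}
\def\bfe{{\mathbf e}}

\title{Near-Optimal Sparse Recovery under Arbitrary Graph Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-sparse vector lives on the $n$ nodes of a connected graph $G$, and each measurement returns its sum over a connected set of nodes. We determine the minimum number $M^G_{k,n}$ of non-adaptive measurements within a factor $O(\log^2 n)$, for every $G$ and every $k$. The relevant parameter is the size $L$ of the largest line or ring to which $G$ can be reduced. At least $\max(k,L/2)$ measurements are necessary, and $O((k+L\log n)\log(2n/k))$ are sufficient, even with recovery by $\ell_1$-minimization. Once $k\ge (L\log n)^{1+\epsilon}$, the graph constraints cost only a constant factor. All 3-connected graphs have $L=3$. We also improve the bound $O(Rk\log(2n/k))$ of Wang, Xu, Mallada and Tang for graphs of radius $R$ to $O((k+R)\log(2n/k))$, and find the worst case over such graphs up to a constant factor.
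\end{abstract}

\section{Introduction}

A network operator who wants to locate a few congested components usually sees only aggregate quantities, such as the total delay of a probe. Compressed sensing shows that few sums determine a sparse vector, provided that arbitrary entries may be added together. A probe, however, has to travel through the network, so the components it visits form a connected set.

Wang, Xu, Mallada and Tang \cite{WXMT} introduced the minimum number $M^G_{k,n}$ of connected measurements that identify all $k$-sparse vectors on a graph $G$. They determined it for a line, and within one for a ring; both values are linear in $n$. For general graphs they proved
\begin{equation}\label{eqn:old}
M^G_{k,n}\le R\,M^C_{k,n}+R+1
\qquad\text{and}\qquad
M^G_{k,n}\le r\,M^C_{k,n}+r .
\end{equation}
Here $M^C_{k,n}$ is the value for a complete graph, $R$ is the radius of $G$, and $r$ is the number of classes in a partition of the nodes in which the complement of each class is connected and dominating. They asked for tighter bounds, and in particular for lower bounds.

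To our knowledge, (\ref{eqn:old}) has remained the best guarantee for arbitrary graphs when $k\ge2$. For $k=1$ the problem is one of separating systems, and Biniaz et al.\ \cite{Biniaz} obtained $O(R+\log n)$. The random walk constructions of \cite{XMT,CKMS} need fast mixing. In group testing for failed links, Harvey et al.\ \cite{Harvey} and Spang and Wootters \cite{SW} obtain few tests when the edge connectivity or edge expansion grows with $k$. Spanning trees with many leaves in a prescribed set, which are closely related to the hubs of \cite{WXMT}, are studied in \cite{Bradshaw}.

Our contributions are as follows. They are stated precisely in Theorem \ref{thm:main} and in Section \ref{sec:tight}.

\noindent{\bf (1)} We show that the radius and the sparsity enter additively: $O((k+R)\log(2n/k))$ measurements suffice. (Section \ref{sec:tree})

\noindent{\bf (2)} We show that $R$ can be replaced by $O(L\log n)$, where $L$ is the size of the largest line or ring to which $G$ reduces. Since $L/2$ is a lower bound, lines and rings are the only obstructions to sparse recovery, up to a factor $O(\log^2 n)$. In particular, every 3-connected graph needs only $O(k\log(2n/k))$ measurements when $k\ge\log n$. (Sections \ref{sec:three} and \ref{sec:general})

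\noindent{\bf (3)} We prove that our bound in terms of $R$ has the optimal order for all $k\ge 2$, and that the condition on $k$ for 3-connected graphs cannot be dropped. (Section \ref{sec:tight})

\section{Model and Problem Formulation}\label{sec:model}

Throughout, $G=(V,E)$ is a connected graph with $n\ge2$ nodes, $1\le k\le n$, and logarithms are to base 2. Implied constants are absolute unless stated otherwise. A vector $\bfx\in\mathbb R^V$ is $k$-sparse if it has at most $k$ non-zero entries. We use the two assumptions of \cite{WXMT}.

\noindent{\bf (A1)}: A measurement is a set $S\subseteq V$ that induces a connected subgraph.

\noindent{\bf (A2)}: Its outcome is $\sum_{v\in S}x_v$.

The rows of the measurement matrix $A$ are the indicator vectors of the measurements. The matrix \emph{identifies} $k$-sparse vectors if it is injective on them, and $M^G_{k,n}$ is the least number of rows for which this is possible. Clearly $M^G_{k,n}\ge M^C_{k,n}\ge k$.

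Let $\sigma_k(\bfx)$ be the $\ell_1$-distance from $\bfx$ to the $k$-sparse vectors. We call $A$ \emph{$k$-stable} if, for all $\bfx$ and $\bfz$,
\begin{equation}\label{eqn:stable}
A\bfz=A\bfx\ \text{ and }\ \|\bfz\|_1\le\|\bfx\|_1
\quad\Longrightarrow\quad
\|\bfz-\bfx\|_1\le4\sigma_k(\bfx).
\end{equation}
Such a matrix identifies $k$-sparse vectors, and $\ell_1$-minimization recovers them exactly.

\begin{defi}
For non-empty $U\subseteq V$, the \textbf{reduced graph} $G^U$ has node set $U$. Two nodes are adjacent in $G^U$ if they are joined by a path of $G$ with no inner node in $U$. We write $L=L(G)$ for the largest $|U|$ such that $G^U$ is a line or a ring.
\end{defi}

The graph $G^U$ is also known as the torso of $U$. It is what the subroutine Reduce of \cite{WXMT} produces when the nodes outside $U$ are eliminated. It is connected, so $L\ge2$.

For an integer $1\le D\le n$, put $K=\max(k,D)$, $\kappa=\min(k,D)$, and
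\begin{equation}\label{eqn:psi}
\Psi(k,D,n)=K+\frac{K\log(n/K)}{\log(2K/\kappa)}\ \le\ K\log(2n/K).
\end{equation}
Without graph constraints, $M^C_{k,n}=\Theta(\Psi(k,1,n))$ by a theorem of Bshouty and Mazzawi \cite{BM}. Table \ref{tbl} collects the notation. Our main result is the following.

\begin{table}
\caption{Notation}\label{tbl}
\centering
\begin{tabular}{|c|l|}
\hline
$M^G_{k,n}$, $M^C_{k,n}$ & Fewest measurements on $G$, and on the complete graph\\ \hline
$R$ & Radius of $G$\\ \hline
$G^U$ & Reduced graph on the node set $U$\\ \hline
$L$ & Size of the largest reduced graph that is a line or a ring\\ \hline
$K$, $\kappa$ & The larger and the smaller of the sparsity $k$ and the depth $D$\\ \hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
Let $D=\min\{R,\lfloor 28L\log n\rfloor\}$. Then
\begin{equation}\label{eqn:main}
\max\{M^C_{k,n},\,L/2\}\ \le\ M^G_{k,n}\ =\ O(\Psi(k,D,n)).
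\end{equation}
Moreover, a randomized polynomial-time algorithm constructs $O(K\log(2n/K))$ measurements whose matrix is $k$-stable with probability at least $3/4$. For $k=1$ we also have $M^G_{1,n}=O(D+\log n)$.
\end{theorem}

\begin{cor}\label{cor}
(i) For every $G$ and $k$, the two sides of (\ref{eqn:main}) differ by a factor $O(\log^2n)$.

(ii) If $k\ge L\log n$, then $O(k\log(2n/k))$ measurements suffice for $\ell_1$-minimization. If $k\ge(L\log n)^{1+\epsilon}$ with $\epsilon>0$, then $M^G_{k,n}=\Theta(M^C_{k,n})$, with constants depending only on $\epsilon$.

(iii) If $G$ is 3-connected, then $L=3$. Hence $M^G_{k,n}=O((k+\log n)\log(2n/k))$ and $M^G_{1,n}=\Theta(\log n)$.
\end{cor}

\begin{proof}
Part (i) follows from $\Psi\le(k+28L\log n)\log(2n)$. In (ii) we have $k\le K\le28k$. Under the stronger hypothesis, $K/\kappa\ge\max\{1,k^{\epsilon/(1+\epsilon)}/28\}$, so $\log(2K/\kappa)=\Omega_\epsilon(\log 2k)$. For (iii), suppose $G^U$ is a line or a ring with $|U|\ge4$. Then two nodes of $U$ separate two others in $G^U$, and hence in $G$, which is impossible. Any three nodes reduce to a line or a ring.
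\end{proof}

Both bounds in (\ref{eqn:old}) can be polynomial in $n$ on a 3-connected graph. Take a clique of $N$ nodes and attach a new node to each of its triples. To one triple attach also a chain of $N^3$ triangles, each completely joined to the previous one. Then $R=\Theta(n)$. A connected dominating set misses at most two clique nodes, so $r\ge N/2=\Omega(n^{1/3})$. For constant $k$, Corollary \ref{cor} gives $O(\log^2n)$ measurements on this graph.

\section{Sparse Recovery over Special Graphs}\label{sec:special}

Lines and rings give the lower bound in Theorem \ref{thm:main}, and trees give the measurements. We then treat 3-connected graphs, which contain the main step in dividing a general graph into shallow trees.

\subsection{Line and Ring}

The known lower bound for a line or a ring (see \cite{Harvey,WXMT}) passes to every graph that reduces to one.

\begin{lemma}\label{lem:ring}
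A non-empty subset of $U$ is connected in $G^U$ if and only if it equals $S\cap U$ for a set $S$ that is connected in $G$. Consequently $M^G_{k,n}\ge L/2$.
\end{lemma}

\begin{proof}
A path of $G$ between nodes of $U$ becomes a path of $G^U$ when the nodes outside $U$ are skipped. Conversely, each edge of $G^U$ can be expanded into a path of $G$ without adding nodes of $U$. This proves the first claim.

The bound is trivial for $L=2$. Otherwise, let $G^U$ be a line or a ring with $L$ nodes, and arrange $U$ cyclically in its order. The two nodes in each of the $L$ consecutive pairs must have different columns. A measurement meets $U$ in a cyclic interval, so it distinguishes at most two of these pairs.
\end{proof}

\subsection{Tree}\label{sec:tree}

An \emph{antichain} of a rooted tree is a set of nodes none of which is an ancestor of another. The hub method of \cite{WXMT} measures any antichain.

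\begin{lemma}\label{lem:hub}
Let $Y$ be a non-empty antichain of a rooted spanning tree of $G^U$. Then the indicator of $Y$ is a measurement on $G$, or the difference of two measurements on $G$.
\end{lemma}

\begin{proof}
If $Y$ contains the root, it is a single node. Otherwise, take the tree paths from the root to $Y$, and expand each of their edges into a path of $G$ with no inner node in $U$. Let $H$ be the set of nodes outside $Y$ on the expanded paths. Nodes of $Y$ occur only at the ends of these paths, so both $H$ and $H\cup Y$ are connected.
\end{proof}

The tree approach of \cite{WXMT} treats one layer at a time, and so multiplies the cost by the depth. We instead use random antichains that mix all layers.

Fix a forest on $n$ nodes that consists of $q$ rooted trees of depth at most $D$. An \emph{antichain matrix} is a matrix in which each row is the indicator of an antichain of one of the trees. Let
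\[
t=\left\lceil\frac{\log(n/K)}{\log(2K/k)}\right\rceil,\qquad d=10(t+1).
\]
The construction has $d$ independent rounds. In each round, every tree receives $D+440K$ new buckets. From the root downwards, each node chooses uniformly among the buckets of its tree that none of its ancestors chose in this round. Every bucket is an antichain, and the non-empty buckets are the rows of a matrix $\Phi$.

\begin{theorem}\label{thm:tree}
(a) The matrix $\Phi$ has $O(qK(t+1))$ rows, and it is $k$-stable with probability at least $3/4$.

(b) Some antichain matrix with $O(q\Psi(k,D,n))$ rows identifies all $k$-sparse vectors.
\end{theorem}

The proof uses two known results. The first is \cite[Theorem 3]{BGIKS} with $\epsilon=1/10$. It says that a $0$-$1$ matrix with $d$ ones in each column is $k$-stable if, for every $s\le2k$, any $s$ columns have ones in at least $0.9ds$ different rows. The second is the Littlewood--Offord inequality of Erd\H{o}s \cite{Erdos}. It implies that a uniformly random subset of $j$ non-zero reals sums to zero with probability at most $\binom{j}{\lfloor j/2\rfloor}2^{-j}\le j^{-1/2}$. The use of this inequality to save a logarithmic factor comes from the unconstrained problem; see \cite{BM}.

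\begin{proof}
(a) Fix a set of $s\le2k$ nodes. Call one of their $sd$ choices a repeat if a node of the set has already chosen the same bucket. Each choice is uniform on at least $440K$ buckets. Given all earlier choices, it is therefore a repeat with probability at most $s/(440K)$. The probability of at least $sd/10=s(t+1)$ repeats is at most
\[
\binom{sd}{s(t+1)}\Big(\frac{s}{440K}\Big)^{s(t+1)}
\le\Big(\frac{10es}{440K}\Big)^{s(t+1)}
\le\Big(\frac{s}{16K}\Big)^{s(t+1)}.
\]
There are at most $(en/s)^s$ such sets. By the choice of $t$, the expansion condition fails with probability at most
\[
\sum_{s=1}^{2k}\Big[\frac e{16}\cdot\frac nK\Big(\frac k{8K}\Big)^t\Big]^s
\le\sum_{s\ge1}\Big(\frac e{16}\Big)^s<\frac14 .
\]

(b) Put $\tau=(k/D)^{1/4}$. If $\tau<40^4$, which includes the case $k\le D$, the bound in (a) is already $O(q\Psi)$. Assume $\tau\ge40^4$, so that $\Psi=k+k\log(n/k)/\log(2\tau^4)$.

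Start with a $k_0$-stable matrix from (a), where $k_0=\lceil\tau^2D\rceil=\lceil k/\tau^2\rceil$. It has $O(qk\tau^{-2}\log(2n\tau^2/k))=O(q\Psi)$ rows, and its non-zero kernel vectors have more than $\tau^2D$ non-zero entries. For any antichain matrix, the restriction of a kernel vector to one tree is again a kernel vector. It is thus enough to add $O(\Psi)$ rows for each tree, so that no non-zero $2k$-sparse vector on that tree stays in the kernel.

Draw a random row as follows. Put each node of the tree into a set $Z$ independently with probability $p=1/(\tau D)$. Let $Y$ be the set of nodes of $Z$ with no proper ancestor in $Z$. The row is a uniformly random subset of $Y$.

Fix a vector $\bfx$ on the tree whose support $S$ has size at least $\tau^2D$, and put $\mu=p|S|\ge\tau$. Chebyshev's inequality gives $\Pr[|Z\cap S|<\mu/2]\le4/\tau$. The expectation of $|(Z\setminus Y)\cap S|$ is at most $\mu pD=\mu/\tau$, so this quantity exceeds $\mu/4$ with probability at most $4/\tau$. Outside these two events, $|Y\cap S|\ge\tau/4$. By the Littlewood--Offord inequality, the row is orthogonal to $\bfx$ with probability at most
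\[
8/\tau+2/\sqrt\tau\ \le\ \theta:=10/\sqrt\tau .
\]

Now add $m\ge4k$ independent rows, one at a time. Fix a set of $2k$ nodes of the tree, or the whole tree if it is smaller, and follow the space of kernel vectors supported on this set. Say that a row stalls if this space is non-zero and the row does not lower its dimension. Given the past, a row stalls with probability at most $\theta$, as we see by fixing one non-zero vector in the space. If the space is non-zero at the end, at least $m/2$ rows have stalled. This has probability at most
\[
2^m\theta^{m/2}=(40/\sqrt\tau)^{m/2}\le\tau^{-m/8}.
\]
There are at most $(en/k)^{2k}$ sets to consider. The union bound is less than one for $m=\lceil4k+16k\log(en/k)/\log\tau\rceil=O(\Psi)$.
\end{proof}

\subsection{3-connected Graphs}\label{sec:three}

By Lemma \ref{lem:hub} and Theorem \ref{thm:tree}, we want a coloring of the nodes with few colors in which each color class has a reduced graph of small radius. Colorings need not be proper.

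Given a coloring and a color $c$, the \emph{cost} of a walk is the number of its nodes of color $c$, \emph{not counting the last node}. Let $\delta_c(u,v)$ be the least cost of a walk from $u$ to $v$. It is attained by a path, and so does not depend on the color of $v$. Also
\[
\delta_c(u,x)\le\delta_c(u,v)+\delta_c(v,x),\qquad \delta_c(v,u)\le\delta_c(u,v)+1 .
\]
If $U$ is the class of color $c$, then $\delta_c$ restricted to $U$ is the distance in the reduced graph on $U$. Refining a coloring does not increase costs. Nodes will carry non-negative weights $w_v$, and a bound with $w_v$ in a denominator is asserted only when $w_v>0$.

\begin{lemma}\label{lem:three}
Let $\Gamma$ be a 3-connected graph with total weight at most $W$, and let $a$ be a node. There is a 4-coloring such that, for every color $c$ and node $v$,
\[
\delta_c(v,a)\le2\log(W/w_v)+6 .
\]
\end{lemma}

We use the non-separating ear decomposition of Mondshein and of Cheriyan and Maheshwari \cite{CM,Schmidt}. With the ears that are single edges omitted, it gives a cycle $P_0$ through $a$ and paths $P_1,\dots,P_s$, $s\ge1$, with the following properties. Let $I_0$ be the node set of $P_0$, and let $I_i\ne\emptyset$ be the set of inner nodes of $P_i$.
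\begin{itemize}
\item The sets $I_0,\dots,I_s$ partition the nodes, and $I_s$ is a single node $z_s$.
\item For $i\ge1$, the two distinct ends of $P_i$ lie in $I_0\cup\dots\cup I_{i-1}$. Thus $\Gamma_i=P_0\cup\dots\cup P_i$ is 2-connected.
\item For $i<s$, every node of $I_i$ has a neighbor in some $I_j$ with $j>i$.
\end{itemize}

\begin{proof}
A forward pass selects one node $z_i$ in each $I_i$ and colors all other nodes 1 or 2. A backward pass colors the selected nodes 3 or 4.

Both passes record costs by means of tokens. A token sits at a node, has a type $c$ and a value $\phi$, and represents a set of nodes. Two tokens of the same type at the same node are always merged. The merged token represents the union of their sets and has the \emph{larger} of their values.

\textit{Forward pass.} The types are 1 and 2. A token of type $c$ at $x$ will satisfy $w_v2^{\delta_c(v,x)}\le\phi$ for every node $v$ it represents, where $\delta_c$ refers to the final coloring. Initially each node $v$ holds one token of each type, with value $w_v$, representing $v$.

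Process $i=0,\dots,s-1$. At step $i$, each node of $I_i$ holds one token of each type. Let $\lambda_c$ be the sum of the values of the type $c$ tokens in $I_i$, minus the largest of these values. Name the two types $c$ and $c'$ so that $\lambda_c\le\lambda_{c'}$. Let $z_i$ be the position of a largest type $c$ token in $I_i$, and give color $c$ to $I_i\setminus\{z_i\}$.

The set $I_i$ is connected and has no node of color $c'$. We can therefore move its type $c'$ tokens to one node at no cost, and merging them lowers the total value by $\lambda_{c'}$. Next we move every token in $I_i$ to a neighbor in a later ear. This costs one for the type $c$ tokens outside $z_i$, whose values we double, and costs nothing for the others. The total value rises by at most $\lambda_c\le\lambda_{c'}$.

Thus the total value is at most $2W$ after every step. All tokens end at $z_s$, so $\delta_c(v,z_s)\le\log(2W/w_v)$ for $c=1,2$. The decomposition can be chosen so that $z_s$ is any prescribed neighbor of $a$ \cite{CM,Schmidt}, and we choose it so. Since $z_s$ has neither color, the same bound holds for $\delta_c(v,a)$.

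\textit{Backward pass.} The types are now 3 and 4, and only selected nodes contribute to costs. For $i\ge2$, Menger's theorem in $\Gamma_i$ gives two paths from $z_i$ to \emph{distinct} nodes of $\{z_0,\dots,z_{i-1}\}$, with no selected inner node. Call their ends the parents of $z_i$.

A token of type $c$ at $x$ will now satisfy $w_v2^{\delta_c(v,x)/2}\le\phi$ for every node $v$ it represents. We start with no tokens and process $i=s,\dots,2$. Before step $i$, all tokens are at $z_0,\dots,z_i$, and no node holds both types. Step $i$ has three parts.
\begin{enumerate}
\item Suppose the two parents of $z_i$ hold tokens of the same type, with values $\phi\le\phi'$. Move the first token through $z_i$ to the second. This costs at most two, so we double its value. The merged value is $\max(2\phi,\phi')\le\phi+\phi'$. Whether or not this move was needed, we can now name the parents $y_3,y_4$ so that $y_c$ holds no token of a type other than $c$.
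\item Color $z_i$ with 3 or 4, avoiding the type of the token it holds, if any. If that token has type $c$, move it to $y_c$ at no cost.
\item For $c=3,4$, place at $y_c$ a new token of type $c$ that represents $I_i$ and has value $2\sum_{v\in I_i}w_v$. This is valid because $\delta_c(v,y_c)\le1$ for all $v\in I_i$.
\end{enumerate}
These moves preserve the stated conditions. Only the third raises the total value, which thus ends at most $4W$. Finally, give color 3 to $z_0$ and $z_1$.

The connected graph $\Gamma_1$ contains $a$, all the tokens, and only two selected nodes. So $\delta_c(x,a)\le2$ for every $x$ in $\Gamma_1$. Every other node $v$ is represented by a token of each type. Hence $\delta_c(v,a)\le2\log(4W/w_v)+2$ for $c=3,4$.
\end{proof}

\section{Sparse Recovery over General Graphs}\label{sec:general}

We first extend Lemma \ref{lem:three} across cuts of two nodes and of one node. This is where $L$ enters. We then assemble the measurements.

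\subsection{Partition into Reduced Graphs of Small Radius}

\begin{theorem}\label{thm:partition}
The nodes of a connected graph $G$ can be partitioned into at most $56$ sets $U$ such that every $G^U$ has diameter at most $28L\log n$.
\end{theorem}

The proof follows heavy paths in a decomposition tree, as in \cite{ST}. Along a heavy path we reserve two disjoint routes and color them differently. A similar coloring device appears in \cite{KLR}.

We use the decomposition into triconnected components in its rooted form \cite{Tutte,HT,DT}. A \emph{network} is a graph with two poles $a,b$ that is the single edge $ab$, or that becomes 2-connected when a new edge $ab$ is added. Every network other than an edge arises from a graph $\Gamma-ab$ by substituting networks with fewer edges for its edges, where the poles of each substituted network are identified with the ends of its edge. The graph $\Gamma$ is of exactly one of three kinds: a cycle with at least three edges, a bundle of at least three parallel edges, or a simple 3-connected graph. In the first case the network is called \emph{series}, and the substituted networks can be taken to be non-series.

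Consider a non-series network other than an edge. Its \emph{frame} is obtained from $\Gamma-ab$ by replacing each edge that stands for a series network by the path in the decomposition of that series network. Each edge of the frame then stands for a non-series network. Those that are not single edges have frames of their own, which we call the children of the given frame. The nodes of a frame other than its poles are its \emph{inner} nodes.

Let $B$ be a 2-connected block of $G$, and choose any two of its nodes as poles. Then $B$ is a non-series network, and we obtain a rooted tree of frames. Each node of $B$ other than the two poles is an inner node of exactly one frame.

Let $U$ be the node set of one of the paths inserted into a frame. The networks between consecutive nodes of this path meet the rest of $B$ only at their poles, and only the two ends of the path have neighbors in $B$ outside the series network. Moreover, a path of $G$ between nodes of $B$ stays in $B$. Hence $G^U$ is a line or a ring, and \emph{every inserted path has at most $L$ nodes}.

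\begin{lemma}\label{lem:frame}
Let $F$ be one of these frames, with total weight at most $W$. There is a 7-coloring of $F$ such that, for every color, every node $v$ has a walk in $F$ to a pole of cost at most $2\log(W/w_v)+L+6$.
\end{lemma}

\begin{proof}
If $\Gamma$ is a bundle, every node is within $L$ steps of a pole. So let $\Gamma$ be 3-connected. Transfer the weight of each subdividing node to an end of its edge, and color the nodes of $\Gamma$ with $1,\dots,4$ by Lemma \ref{lem:three}, using the pole $a$.

For the subdividing nodes we pack spanning trees, as is done for link failures in \cite{Harvey}. Doubling every edge of $\Gamma$ gives a 6-edge-connected multigraph, which has three edge-disjoint spanning trees \cite{NW}. Thus $\Gamma$ has spanning trees $T_5,T_6,T_7$ with no edge common to all three. Give the nodes that subdivide an edge $e$ a color $c\in\{5,6,7\}$ with $e\notin T_c$.

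From $v$, first walk to the node of $\Gamma$ that holds its weight, at cost at most $L$. For $c\le4$, continue along the path given by Lemma \ref{lem:three}. For $c\ge5$, continue towards $a$ in $T_c$, at no cost. In both cases stop at the first pole, so that the edge $ab$ is not used.
\end{proof}

\begin{lemma}\label{lem:block}
Let $B$ be a 2-connected block of $G$ with total weight $W$, and let $a$ be a node of $B$. There is a 28-coloring of $B$ such that, for every color $c$ and node $v$,
\[
\delta_c(v,a)\le(L+11)\log(2W/w_v).
\]
\end{lemma}

\begin{proof}
Form the tree of frames with $a$ as one of the two poles, and color these two poles arbitrarily. Let $W(F)$ be the total weight of the inner nodes of $F$ and of its descendants. If $F$ has children, call one with the largest $W(\cdot)$ heavy and the others light. A light child $F'$ has $W(F')\le W(F)/2$.

We work from the root downwards. The poles of each frame $F$ are ordered as $a_0(F),a_1(F)$; the order is arbitrary unless $F$ is a heavy child. The color of an inner node of $F$ is a triple $(\chi,\alpha,\beta)$, defined as follows.
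\begin{itemize}
\item Give the inner nodes of $F$ their weights and the poles of $F$ weight zero. For each child $F'$, add $W(F')$ to both poles of $F'$. The resulting weights $\tilde w$ sum to at most $2W(F)$. Let $\chi$ be the coloring from Lemma \ref{lem:frame} for $\tilde w$.
\item There are two internally disjoint paths in $F$ between its poles. Set $\alpha=0$ on the inner nodes of the first path, and $\alpha=1$ elsewhere.
\item Suppose $F$ has a heavy child $F^*$. By Menger's theorem in $F+a_0a_1$, there are disjoint, possibly trivial, paths $Q_0,Q_1$ from $a_0(F),a_1(F)$ to the poles of $F^*$. Being disjoint, they avoid the added edge. Let $a_j(F^*)$ be the end of $Q_j$. Set $\beta=1$ on the inner nodes of $F$ that lie on $Q_0$. In all other cases set $\beta=0$.
\end{itemize}

Fix a color $c$, and let $j$ be its last coordinate. By the choice of $\alpha$, every frame has a path between its poles with no inner node of color $c$. By induction from the leaves, every edge of a frame expands into a path of $B$ with no inner node of color $c$. So a walk in a frame gives a walk in $B$ of the same cost.

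In particular, passing from one pole of $F$ to the other costs at most one. Lemma \ref{lem:frame} then gives, for every node $x$ of $F$,
\begin{equation}\label{eqn:inframe}
\delta_c(x,a_j(F))\le2\log(W(F)/\tilde w_x)+L+9 .
\end{equation}
We claim that every child $F'$ of $F$ with $W(F')>0$ satisfies
\begin{equation}\label{eqn:step}
\delta_c(a_j(F'),a_j(F))\le(L+11)\log(W(F)/W(F')).
\end{equation}
For a light child this follows from (\ref{eqn:inframe}), because the logarithm in (\ref{eqn:step}) is at least one. For the heavy child the left side is zero. Indeed, the nodes of $Q_j$ other than $a_j(F)$ are inner nodes of $F$ with $\beta=1-j$.

Now let $v$ be an inner node of some frame. Apply (\ref{eqn:inframe}) to $v$, and add (\ref{eqn:step}) along the way to the root frame. The logarithms telescope. Thus $v$ reaches a pole of the root frame at cost at most $(L+11)\log(W/w_v)+L+9$. Each of these two poles reaches $a$ at cost at most one, and the lemma follows.
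\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
Fix a node $a$ and color it arbitrarily. For a block $B$, let $a_B$ be its node nearest to $a$. Each $v\ne a$ lies in $B\setminus\{a_B\}$ for exactly one block $B$, and we color it within that block.

Let $n_v$ be the number of nodes all of whose paths to $a$ contain $v$, including $v$ itself. In $B$, give each $v\ne a_B$ weight $n_v$, and give $a_B$ weight zero. The total weight is at most $n_{a_B}$. Let $h$ be a node of largest weight in $B$. Every other $v\in B\setminus\{a_B\}$ has $n_v\le n_{a_B}/2$.

If $B$ is a single edge, color $h$ arbitrarily. Otherwise use Lemma \ref{lem:block} with the node $a_B$, and refine the coloring by one more bit. To define this bit, take two internally disjoint paths from $h$ to $a_B$, and let it be 0 on the inner nodes of the first path and 1 elsewhere. We now have 56 colors, and $\delta_c(h,a_B)\le1$ for every $c$. Together with Lemma \ref{lem:block}, this gives
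\begin{equation}\label{eqn:blockstep}
\delta_c(v,a_B)\le1+2(L+11)\log(n_{a_B}/n_v)\qquad\text{for all } v\in B\setminus\{a_B\}.
\end{equation}

Starting from any node $v$, pass repeatedly to the node $a_B$ of the current block. This gives a sequence $v=v_0,v_1,\dots,v_\ell=a$ in which each inner term separates the earlier terms from the later ones. Its reduced graph is therefore a line, and $\ell\le L-1$. Summing (\ref{eqn:blockstep}) gives $\delta_c(v,a)\le L-1+2(L+11)\log n$. Since $L\ge2$ and $n\ge2$, all nodes $u,v$ satisfy
\[
\delta_c(u,v)\le\delta_c(u,a)+\delta_c(v,a)+1\le2L+4(L+11)\log n\le28L\log n .\qedhere
\]
\end{proof}

\subsection{Measurement Construction Algorithm}

The following algorithm takes $G$ and $k$ as input. It does not need to know $L$.
\begin{enumerate}
\item Compute the partition of Theorem \ref{thm:partition}. In each reduced graph, take a breadth-first spanning tree rooted at a center.
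\item If one of these trees has depth greater than $R$, replace the whole forest by a breadth-first spanning tree of $G$ rooted at a center.
\item Construct the matrix $\Phi$ of Section \ref{sec:tree} for this forest. Use its actual depth as the depth parameter, or 1 if that depth is zero.
\item Replace each row of $\Phi$ by the one or two measurements of Lemma \ref{lem:hub}, and output the resulting matrix $A$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound follows from Lemma \ref{lem:ring}. The forest in step 3 has at most 56 trees, each of depth at most $D$. Since $A\bfz=A\bfx$ implies $\Phi\bfz=\Phi\bfx$, the matrix $A$ is $k$-stable whenever $\Phi$ is. By Theorem \ref{thm:tree}(a), this happens with probability at least $3/4$. The function $x\log(en/x)$ increases on $[1,n]$, so $A$ has $O(K\log(2n/K))$ rows. Using Theorem \ref{thm:tree}(b) with depth parameter $D$ in step 3 gives the upper bound in (\ref{eqn:main}).

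The algorithm needs only the decompositions of \cite{HT,Schmidt}, disjoint paths, packings of spanning trees, and the two token passes. Each of these takes polynomial time.

For $k=1$ we use the following result of \cite{Biniaz}. In a graph with at most $n$ nodes and radius at most $D$, there are $O(D+\log n)$ connected sets such that, for any two nodes, some set contains exactly one of them. Apply it to each tree of the forest, and extend the sets to measurements on $G$ by Lemma \ref{lem:ring}. Also measure every layer of every tree by Lemma \ref{lem:hub}. The first family gives distinct columns within each tree. The second makes all columns non-zero and distinguishes nodes of different trees. Distinct non-zero $0$-$1$ columns are pairwise linearly independent, so all 1-sparse vectors are identified.
\end{proof}

\section{Tightness of the Bounds}\label{sec:tight}

Both lower bounds in this section find many sparse vectors whose outcomes are small, and then count the possible outcomes. This is in the spirit of Katona's bound for separating systems with small sets \cite{Katona}. We write $\bfe_v$ for the unit vector at node $v$.

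\begin{lemma}\label{lem:count}
If $J$ distinct vectors in $\mathbb Z^m$ have average $\ell_1$-norm at most $\rho m$, where $\rho>0$, then
\[
\log(J/2)\le2m\min\{\log(e+e\rho),\ \rho\log(e+e/\rho)\}.
\]
\end{lemma}

\begin{proof}
At least $J/2$ of the vectors have norm at most $b=\lfloor2\rho m\rfloor$. Splitting a vector into its positive and negative parts shows that there are at most $\binom{2m+b}{b}$ such vectors. If $b=0$ we are done. Otherwise this number is at most both $(e+eb/(2m))^{2m}$ and $(e+2em/b)^b$, and both expressions increase with $b$.
\end{proof}

\subsection{Graphs of Given Radius}

For $1\le R\le(n-1)/2$, consider the tree on $n$ nodes that consists of a center and $\lceil(n-1)/R\rceil$ paths attached to it, called legs. All legs have $R$ nodes, except possibly one shorter leg. This tree has radius $R$.

\begin{theorem}\label{thm:radius}
For $2\le k\le n$, this tree needs $\Omega(\Psi(k,R,n))$ measurements. Hence the maximum of $M^G_{k,n}$ over all graphs with $n$ nodes and radius $R$ is $\Theta(\Psi(k,R,n))$.
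\end{theorem}

For example, if $k=R=n^{1/4}$, the worst case is $\Theta(n^{1/4}\log n)$, whereas the radius bound in (\ref{eqn:old}) is $\Theta(n^{1/2})$.

\begin{proof}
The upper bound is Theorem \ref{thm:tree}(b) with $q=1$, together with Lemma \ref{lem:hub}. Let $A$ have $m$ rows and identify $k$-sparse vectors on the tree. Since $L\ge2R+1$, we have $m\ge K=\max(k,R)$. If $k>n/4$, then $\Psi\le3K$ and we are done. Assume $k\le n/4$.

For a node $v$ other than the center, let $\mathbf g_v=\bfe_v-\bfe_{v'}$, where $v'$ is the next node outwards on its leg. At the end of a leg, let $\mathbf g_v=\bfe_v$. These $n-1$ vectors are linearly independent. A measurement meets a leg in an interval, so it is non-zero on at most two of the vectors $\mathbf g_v$ of that leg. There are at most $2(n-1)/R$ legs, so $\|A\mathbf g_v\|_1$ has average at most $4m/R$.

Let $j=\lfloor k/2\rfloor\ge k/3$. The sums of $j$ different vectors $\mathbf g_v$ are distinct and $k$-sparse, and there are $J=\binom{n-1}{j}\ge(n/k)^j$ of them. Their images under $A$ are distinct, with average norm at most $2km/R$. Lemma \ref{lem:count} with $\rho=2k/R$ gives
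\[
\frac k6\log\frac nk\le\log\frac J2
\le2m\min\Big\{\log\Big(e+\frac{2ek}R\Big),\ \frac{2k}R\log\Big(e+\frac{eR}{2k}\Big)\Big\}.
\]
Use the first term when $k\ge R$ and the second when $k<R$. In both cases $m=\Omega(K\log(n/k)/\log(2K/\kappa))$, where $\kappa=\min(k,R)$. Together with $m\ge K\ge k$, this gives $m=\Omega(\Psi(k,R,n))$.
\end{proof}

\subsection{3-connected Graphs with Small Sparsity}

Let $N\ge4$ be even. Then $h=\binom N3$ is also even. We build a tree of cliques of size $N$, with levels $0,\dots,h$ and one clique at level 0. A clique at a level less than $h$ has one child for each of its $h$ triples, and every node of the child is joined to the three nodes of that triple.

The resulting graph is 3-connected, because it is obtained from a clique by repeatedly adding a node with at least three neighbors. It has $\log n=\Theta(h\log h)$.

\begin{theorem}\label{thm:hard}
These 3-connected graphs satisfy $M^G_{2,n}=\Omega\big((\log n/\log\log n)^{4/3}\big)$.
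\end{theorem}

Thus the bound $O(k\log n)$, which holds on all 3-connected graphs for $k=1$ and for $k\ge\log n$, fails for $2\le k\le(\log n)^{1/3-\epsilon}$.

\begin{proof}
Divide each clique into $N/2$ pairs. For a measurement $S$ and a clique $Q$, let $X_S(Q)$ be the number of pairs in $Q$ with exactly one node in $S$. Let $Q_0,\dots,Q_h$ be a uniformly random branch of the tree.

For $i<h$, let $E_i$ be the event that $S$ meets $Q_i$ but avoids the triple to which $Q_{i+1}$ is joined. Since $S$ is connected, it then avoids all later cliques of the branch. So the events $E_i$ are disjoint. Given $Q_i$, the probability of $E_i$ is at least $\binom{X_S(Q_i)}3/h$. Using $X\le2+\binom X3$ for integers $X\ge0$, we obtain
\[
\sum_{i<h}\mathbb E\,X_S(Q_i)\le2h+h\sum_{i<h}\Pr[E_i]\le3h .
\]

Suppose $A$ has $m$ rows and identifies 2-sparse vectors. Summing over its rows, we find a level $i$ with $h/2\le i<h$ and $\sum_S\mathbb E\,X_S(Q_i)\le6m$. The vectors $A(\bfe_u-\bfe_v)$, taken over the pairs $\{u,v\}$ at this level, are distinct and have average norm at most $12m/N$. There are at least $2h^{h/2}$ of them. Lemma \ref{lem:count} gives
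\[
\frac h2\log h\le\frac{24m}N\log\Big(e+\frac{eN}{12}\Big).
\]
Hence $m=\Omega(hN)=\Omega(h^{4/3})$, and $h=\Theta(\log n/\log\log n)$.
\end{proof}

\section{Conclusion}

The number of connected measurements needed for sparse recovery is governed by the sparsity and by the largest line or ring to which the graph reduces. These two quantities determine $M^G_{k,n}$ within a factor $O(\log^2n)$ on every graph, and within a constant factor when $k\ge(L\log n)^{1+\epsilon}$. In terms of the radius, the worst case is determined up to a constant factor.

We do not obtain a constant-factor formula for each individual graph when $k$ is small. Even for 3-connected graphs, the sparsity beyond which $O(k\log n)$ measurements always suffice is only located between $(\log n)^{1/3-o(1)}$ and $\log n$. Our measurements are also random, and a deterministic polynomial-time construction with the same number of rows remains open.

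\begin{thebibliography}{99}

\bibitem{BGIKS} R.~Berinde, A.~C. Gilbert, P.~Indyk, H.~Karloff, and M.~J. Strauss, ``Combining geometry and combinatorics: a unified approach to sparse signal recovery,'' in \emph{Proc. Allerton Conf.}, 2008. arXiv:0804.4666.

\bibitem{Biniaz} A.~Biniaz, P.~Bose, J.-L. De~Carufel, A.~Maheshwari, B.~Miraftab, S.~Odak, M.~Smid, S.~Smorodinsky, and Y.~Yuditsky, ``On separating path and tree systems in graphs,'' \emph{Discrete Math. Theor. Comput. Sci.}, vol.~27, no.~2, 2025. arXiv:2312.14295.

\bibitem{Bradshaw} P.~Bradshaw, T.~Masa\v{r}\'{\i}k, J.~Novotn\'a, and L.~Stacho, ``Robust connectivity of graphs on surfaces,'' arXiv:2104.12030, 2021.

\bibitem{BM} N.~H. Bshouty and H.~Mazzawi, ``On parity check $(0,1)$-matrix over $\mathbb Z_p$,'' ECCC Report TR09-067, 2009, revised 2012.

\bibitem{CKMS} M.~Cheraghchi, A.~Karbasi, S.~Mohajer, and V.~Saligrama, ``Graph-constrained group testing,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.

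\bibitem{CM} J.~Cheriyan and S.~N. Maheshwari, ``Finding nonseparating induced cycles and independent spanning trees in 3-connected graphs,'' \emph{J. Algorithms}, vol.~9, no.~4, 1988.

\bibitem{DT} G.~Di~Battista and R.~Tamassia, ``On-line planarity testing,'' \emph{SIAM J. Comput.}, vol.~25, 1996.

\bibitem{Erdos} P.~Erd\H{o}s, ``On a lemma of Littlewood and Offord,'' \emph{Bull. Amer. Math. Soc.}, vol.~51, 1945.

\bibitem{Harvey} N.~J.~A. Harvey, M.~P\u{a}tra\c{s}cu, Y.~Wen, S.~Yekhanin, and V.~W.~S. Chan, ``Non-adaptive fault diagnosis for all-optical networks via combinatorial group testing on graphs,'' in \emph{Proc. IEEE INFOCOM}, 2007.

\bibitem{HT} J.~E. Hopcroft and R.~E. Tarjan, ``Dividing a graph into triconnected components,'' \emph{SIAM J. Comput.}, vol.~2, 1973.

\bibitem{Katona} G.~Katona, ``On separating systems of a finite set,'' \emph{J. Combin. Theory}, vol.~1, 1966.

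\bibitem{KLR} K.~Kawarabayashi, Z.~Li, and B.~Reed, ``Connectivity preserving iterative compaction and finding 2 disjoint rooted paths in linear time,'' arXiv:1509.07680, 2015.

\bibitem{NW} C.~St.~J.~A. Nash-Williams, ``Edge-disjoint spanning trees of finite graphs,'' \emph{J. London Math. Soc.}, vol.~36, 1961.

\bibitem{Schmidt} J.~M. Schmidt, ``Mondshein sequences (a.k.a.\ $(2,1)$-orders),'' \emph{SIAM J. Comput.}, vol.~45, 2016. arXiv:1311.0750.

\bibitem{ST} D.~D. Sleator and R.~E. Tarjan, ``A data structure for dynamic trees,'' \emph{J. Comput. Syst. Sci.}, vol.~26, 1983.

\bibitem{SW} B.~Spang and M.~Wootters, ``Unconstraining graph-constrained group testing,'' arXiv:1809.03589, 2018.

\bibitem{Tutte} W.~T. Tutte, \emph{Connectivity in Graphs}. University of Toronto Press, 1966.

\bibitem{WXMT} M.~Wang, W.~Xu, E.~Mallada, and A.~Tang, ``Sparse recovery with graph constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~2, pp.~1028--1044, 2015. arXiv:1207.2829.

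\bibitem{XMT} W.~Xu, E.~Mallada, and A.~Tang, ``Compressive sensing over graphs,'' in \emph{Proc. IEEE INFOCOM}, 2011. arXiv:1008.0919.

\end{thebibliography}
\end{document}
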